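\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{openproblem}{Open Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vertx}{vert}

\title{Approximating Convex Bodies by Polytopes in Arbitrary Position:\\
Exponentially Many Vertices Do Not Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorodzha, Hoehner and Kur showed that $\exp(O(\sqrt d))$ vertices approximate the Euclidean ball in $\R^d$ to any fixed relative volume error, provided that they may lie outside the ball. They asked whether $\exp(O(d))$ vertices suffice for every convex body. We show that the answer is no. For every fixed error $\varepsilon\in(0,1)$, the worst-case number of vertices is
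\[
 \exp\bigl(\Theta(d\log d)\bigr),
\]
the same order as for inscribed polytopes. The best previous lower bound was $\exp(\Omega(d))$.

The hard body is an origin-symmetric polytope with at most $2e^{\sqrt d}$ facets. Every polytope with at most $(\sqrt d/\log^3d)^{d/2}$ vertices, in any position, has relative error at least $1-o(1)$ with respect to it. More generally, we show that an intersection of $m\le e^{\sqrt d}$ Gaussian slabs needs $(\log m)^{(1/2+o(1))d}$ vertices when $\log m$ exceeds every power of $\log d$. To leading order in the exponent, this is also its exact number of vertices.

The proof rests on an entropy inequality which shows that distant vertices force a polytope to have excess volume.
\end{abstract}

\section{Introduction}\label{sec:intro}

How many points are needed for their convex hull to reproduce a convex body in $\R^d$, up to a small fraction of its volume? If the points must lie in the body, the answer is classical. The ball is the hardest case \cite{Mac}, and it needs $\exp(\Theta(d\log d))$ points \cite{GRS}. Gorodzha, Hoehner and Kur \cite{GHK} found that the picture changes when the points may lie anywhere. The ball then needs only $\exp(\Theta(\sqrt d))$ of them, placed far outside it, while the cube still needs $\exp(\Theta(d))$. The classical worst case has thus become easy, and it is natural to ask whether anything superexponential remains.

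\paragraph{The approximation problem.}
Write $|E|$ for the volume of $E\subset\R^d$. For a convex body $K$ and a polytope $P$, put
\[
 \Delta_K(P):=\frac{|K\triangle P|}{|K|}.
\]
Let $N_\varepsilon(K)$ be the least number of vertices of a polytope with $\Delta_K(P)\le\varepsilon$. No inclusion between $P$ and $K$ is required. We study
\[
 N^*_\varepsilon(d):=\sup\{N_\varepsilon(K):K\subset\R^d\text{ a convex body}\}.
\]
For fixed $\varepsilon$, it was known that $\log N^*_\varepsilon(d)$ lies between $c_\varepsilon d$ and $C_\varepsilon d\log d$. Whether $\exp(O_\varepsilon(d))$ vertices always suffice is asked in \cite[Section~7.3]{GHK}.

\paragraph{The worst case.}
We prove that the upper estimate has the correct order. Theorem~\ref{thm:worst} gives
\[
 \bigl(\tfrac14-o(1)\bigr)\,d\log d\le\log N^*_\varepsilon(d)\le\bigl(\tfrac12+o(1)\bigr)\,d\log d
\]
for every fixed $\varepsilon\in(0,1)$. We do not determine the constant between $1/4$ and $1/2$.

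\paragraph{Gaussian polytopes cannot be compressed.}
The hard bodies are intersections of random slabs. For these bodies our bounds match, including the constant. Allowing a fixed error, even one close to $1$, and placing the vertices anywhere saves nothing to leading order over listing all the vertices of the body. The next table gives the logarithm of the required number of vertices at fixed $\varepsilon$. The first two columns are from \cite{GRS,GHK}.
\begin{center}
\begin{tabular}{lccc}
\toprule
 & Ball & Cube & $\lfloor e^{\sqrt d}\rfloor$ Gaussian slabs\\
\midrule
Inscribed & $\Theta(d\log d)$ & $\Theta(d)$ & $(\frac14+o(1))\,d\log d$\\
Arbitrary position & $\Theta(\sqrt d)$ & $\Theta(d)$ & $(\frac14+o(1))\,d\log d$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Organization.}
The results are stated in Section~\ref{sec:results}. Sections~\ref{sec:discussion} and~\ref{sec:ideas} explain them informally, and Section~\ref{sec:proofs} proves them. Sections~\ref{sec:applications}--\ref{sec:open} contain applications, a comparison with earlier work, and open problems.

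\section{Main results}\label{sec:results}

Logarithms are natural. The letters $c,C$ denote positive absolute constants that may change between occurrences. We measure how much two bodies have in common by
\[
 \omega(P,K):=\frac{|P\cap K|}{\max\{|P|,|K|\}}.
\]
Since $|K\triangle P|=|P|+|K|-2|P\cap K|$, we have
\begin{equation}\label{eq:overlap}
 \Delta_K(P)\ge1-2\omega(P,K).
\end{equation}

\subsection{The worst-case vertex budget}

\begin{theorem}\label{thm:worst}
For every sufficiently large $d$ there is an origin-symmetric polytope $K\subset\R^d$, with at most $2e^{\sqrt d}$ facets, such that every polytope $P$ with at most
\[
 \Bigl(\frac{\sqrt d}{\log^3d}\Bigr)^{d/2}
\]
vertices satisfies $\Delta_K(P)\ge1-C(\log d)^{-1/6}$. On the other hand, $N^*_\varepsilon(d)\le(5d/\varepsilon)^{d/2}$ for every $\varepsilon\in(0,1)$. Moreover,
\begin{equation}\label{eq:uniform}
 c\,d\log\frac d\varepsilon\le\log N^*_\varepsilon(d)\le C\,d\log\frac d\varepsilon
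 \qquad\text{for all }0<\varepsilon\le1-2d^{-1/30}.
\end{equation}
\end{theorem}

\subsection{Gaussian polytopes}

Let $g_1,\dots,g_m$ be independent standard Gaussian vectors in $\R^d$, and put
\[
 K_m:=\{x\in\R^d:|\ip{g_i}{x}|\le1\text{ for all }i\le m\}.
\]

\begin{theorem}\label{thm:gaussian}
Suppose that $\ell:=\log m$ satisfies $\log^2d\le\ell\le\sqrt d$. With probability tending to one as $d\to\infty$, uniformly in $m$, the following hold.
\begin{enumerate}
\item[(a)] $K_m$ is a polytope with at most $(C\ell)^{d/2}$ vertices.
\item[(b)] For every $\delta\in(0,1/2]$ with $\ell\le c\delta^3\sqrt{d\log d}$, every polytope $P$ with $\omega(P,K_m)\ge\delta$ has at least
\[
 \Bigl(\frac{c\,\delta^6\,\ell}{\log^2d}\Bigr)^{d/2}
\]
vertices.
\end{enumerate}
\end{theorem}

Taking $\delta=(1-\varepsilon)/2$ and using \eqref{eq:overlap}, we obtain the sharp exponent.

\begin{corollary}\label{cor:sharp}
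Fix $\varepsilon\in(0,1)$. If $m\le e^{\sqrt d}$ and $\log\log m/\log\log d\to\infty$, then with probability tending to one
\[
 \log N_\varepsilon(K_m)=\bigl(\tfrac12+o(1)\bigr)\,d\log\log m.
\]
\end{corollary}

\subsection{A criterion for excess volume}

Both lower bounds come from the following statement, which holds for every convex body. Here $h$ is differential entropy, $G$ is a standard Gaussian vector independent of $X$, and $x\pm u\in K$ means that \emph{both} points lie in $K$.

\begin{theorem}\label{thm:criterion}
Let $K$ be a convex body, $P$ a polytope, and $Q\subset P\cap K$ a Borel set of positive volume. Let $X$ be uniform on $Q$ and let $Z=X+\sigma G$. Suppose that $D\ge1$, $t>0$ and $\theta>2$ satisfy
\[
 h(Z)-h(X)\le D,\qquad \theta t\le\sigma,
\]
and that
\begin{enumerate}
\item[(i)] $\Pr\{X\pm u(Z)\in K\}\le1/4$ for every Borel map $u:\R^d\to\R^d$ with $\|u(z)\|=t$ for all $z$;
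\item[(ii)] $\Pr\{\dist(X,\vertx P)\le\theta tD+3\sigma\sqrt d\}\le1/8$.
\end{enumerate}
Then $|P|\ge\sqrt\theta\,|Q|/100$.
\end{theorem}

\section{Discussion}\label{sec:discussion}

This section and the next are informal, and the proofs do not depend on them. Scale each body so that its typical points have norm about $\sqrt d$.

\paragraph{Short chords in every direction.}
Condition (i) says that someone who sees only a noisy copy of $X$ cannot name a direction in which $K$ extends a distance $t$ on both sides of $X$. For the ball, a typical point lies at depth about $d^{-1/2}$, and tangential chords through it have length about $1$. The criterion can then only be used with $\sigma\gtrsim1$ and $D\gtrsim d$. It does not exclude vertices at distance $d^{3/4}$, which is where the construction of \cite{GHK} puts them.

The polytope $K_m$ is different. Put $A\approx d/\log m$. The facets nearest to a typical point have unrelated normals, and a step of length $A^{-1/2}$ in a prescribed direction is likely to cross one of them in one of its two senses. Noise of total squared length $\sigma^2d\approx A\log d$ hides which facets these are.

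\paragraph{Vertices must be close to typical points.}
With $t\approx A^{-1/2}$ and $D\approx A\log d$, Theorem~\ref{thm:criterion} says that any polytope with substantial overlap has a vertex within distance about $\sqrt A\log d$ of a fixed fraction of the common points. Covering that much volume by balls of this radius takes about $(d/(A\log^2d))^{d/2}$ balls.

\paragraph{The origin of $e^{\sqrt d}$.}
The criterion requires the chord length $t$ to be smaller than the noise level $\sigma$ in a single direction. Up to logarithms this reads $A^{-1/2}\le\sqrt{A/d}$, or $\log m\le\sqrt d$. This restriction produces the constant $1/4$.

\section{Proof ideas}\label{sec:ideas}

\subsection{Moving a random point towards a vertex}

A vertex far from $K$ adds volume to the hull. The difficulty is that the regions added by different vertices may overlap heavily, so their volumes cannot simply be summed. We use entropy to account for the overlaps.

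Let $M=\E[X\mid Z]$. Choose a vertex $Y=Y(Z)$ that maximizes $\ip{Y}{Z-M}$, and replace $X$ by a convex combination of $X$ and a random point of the segment $[M,Y]$. The new point lies in $P$, so its entropy is at most $\log|P|$.

Given $Z$, a contraction by the factor $1+\lambda$ costs $d\log(1+\lambda)$ in entropy. It also brings the point closer to $Z$, so that $Z$ becomes easier to predict. These two effects cancel up to an error of order $\lambda D$. The choice of $Y$ ensures that the displacement towards $Y$ causes no first-order loss.

What remains is a gain. The point has been spread along a segment much longer than the chords of $K$, and the logarithm of the ratio of these lengths is added to the entropy. Hence $P$ is much larger than $Q$.

\subsection{Controlling all directions at once}

The polytope $P$ may depend on $K_m$, so condition (i) must hold for all directions simultaneously. For a fixed $z$ and a fixed direction, we bound a moment of order $d^2$ of the local mass of points with long chords. This moment is an integral over $d^2$ points near $z$. Almost all such points are so far apart that no slab is relevant to two of them, and the integral factors. The order of the moment is high enough to pay for a net of directions.

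\section{Full proofs}\label{sec:proofs}

\subsection{Background and notation}

Write $\|\cdot\|$ for the Euclidean norm, $B(r)$ for the centered ball of radius $r$, and $V:=|B(\sqrt d)|$. By Stirling's formula, for large $d$,
\begin{equation}\label{eq:ball}
 d^{-1}(2\pi e)^{d/2}\le V\le(2\pi e)^{d/2}.
\end{equation}
A sphere of radius $r$ contains an $\eta$-net of at most $(1+2r/\eta)^d$ points.

We use the following standard facts from information theory \cite{CT}. Conditioning does not increase entropy. A random vector supported on $P$ has entropy at most $\log|P|$. Every random vector $X$ in $\R^d$ with a density satisfies
\begin{equation}\label{eq:maxent}
 h(X)\le\frac d2\log\Bigl(\frac{2\pi e}d\,\E\|X\|^2\Bigr).
\end{equation}
Finally, suppose that an event has probability $p$ under the joint law of two random variables, and probability at most $q$ under the product of their laws. By data processing, their mutual information is at least $p\log(1/q)-\log2$. This is a form of Fano's inequality.

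\subsection{An entropy inequality}

\begin{lemma}\label{lem:entropy}
Let $P$ be a polytope, and let $X$ be uniform on a Borel subset of $P$ of positive volume. Put $Z=X+\sigma G$ and $M=\E[X\mid Z]$. Let $U$ be a Borel function of $Z$ such that
\[
 M+U\in P,\qquad\ip{U}{Z-M}\ge0,\qquad\|U\|\le R.
\]
Let $\xi$ be uniform on $[0,1]$ and independent of $(X,Z)$. Then for $0<\lambda\le1$,
\[
 \log|P|\ge h(X)+I(\xi;X+\lambda\xi U\mid Z)-3\lambda\bigl(h(Z)-h(X)\bigr)-\frac{\lambda^2R^2}{2\sigma^2}.
\]
\end{lemma}

\begin{proof}
Put $J=\sigma^{-2}\E\|Z-M\|^2$. Since $\E[X-M\mid Z]=0$ and $\E\|Z-X\|^2=\sigma^2d$, we have
\begin{equation}\label{eq:mmse}
 \E\|X-M\|^2=\sigma^2(d-J).
\end{equation}
Computing the joint entropy of $(X,Z)$ in two ways gives
\begin{equation}\label{eq:chain}
 h(X\mid Z)+h(Z)=h(X)+h(\sigma G).
\end{equation}
By \eqref{eq:maxent} and \eqref{eq:mmse},
\[
 h(X\mid Z)\le h(X-M)\le h(\sigma G)+\frac d2\log\Bigl(1-\frac Jd\Bigr)\le h(\sigma G)-\frac J2.
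\]
Together with \eqref{eq:chain}, this shows that
\begin{equation}\label{eq:J}
 J\le2\bigl(h(Z)-h(X)\bigr).
\end{equation}

Now define
\[
 X':=\frac{X+\lambda(M+\xi U)}{1+\lambda}.
\]
The points $X$, $M$ and $M+U$ lie in $P$, so $X'\in P$. Write $I$ for the mutual information in the statement. Since $h(X+\lambda\xi U\mid Z,\xi)=h(X\mid Z)$,
\begin{equation}\label{eq:forward}
 h(X'\mid Z)=h(X\mid Z)+I-d\log(1+\lambda).
\end{equation}

For the reverse conditional entropy, observe that
\[
 (1+\lambda)(Z-X')=\bigl[(1+\lambda)(Z-M)-\lambda\xi U\bigr]-(X-M).
\]
The bracket is a function of $(Z,\xi)$, and $X-M$ has mean zero given $(Z,\xi)$. Using $\ip U{Z-M}\ge0$ and \eqref{eq:mmse}, we obtain
\[
 (1+\lambda)^2\,\E\|Z-X'\|^2
 \le(1+\lambda)^2\sigma^2J+\lambda^2R^2+\sigma^2(d-J)
 \le\sigma^2d+3\lambda\sigma^2J+\lambda^2R^2.
\]
Hence \eqref{eq:maxent} and $\log(1+y)\le y$ give
\begin{equation}\label{eq:backward}
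 h(Z\mid X')\le h(Z-X')\le h(\sigma G)-d\log(1+\lambda)+\frac32\lambda J+\frac{\lambda^2R^2}{2\sigma^2}.
\end{equation}

Insert \eqref{eq:forward} and \eqref{eq:backward} into
\[
 \log|P|\ge h(X')=h(X'\mid Z)+h(Z)-h(Z\mid X').
\]
The terms $d\log(1+\lambda)$ cancel, and \eqref{eq:chain} and \eqref{eq:J} complete the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

Set $R=\theta tD$, $\lambda=1/D$ and $M=\E[X\mid Z]$. Let $Y=Y(Z)$ be a vertex of $P$ that maximizes $\ip Y{Z-M}$, with ties broken in a fixed order. Since $M\in P$, we have $\ip{Y-M}{Z-M}\ge0$. Define
\[
 U=\begin{cases}
 R\,(Y-M)/\|Y-M\|,&\text{if }\|Y-M\|\ge R,\\
 0,&\text{otherwise.}
 \end{cases}
\]
Then $U$ satisfies the hypotheses of Lemma~\ref{lem:entropy}. Since $\lambda R=\theta t\le\sigma$, that lemma gives
\begin{equation}\label{eq:gain}
 \log\frac{|P|}{|Q|}\ge I(\xi;\widetilde X\mid Z)-\frac72,
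 \qquad\text{where }\widetilde X:=X+\lambda\xi U.
\end{equation}

If $U=0$, then either $\|X-M\|>3\sigma\sqrt d$ or $\|X-Y\|\le R+3\sigma\sqrt d$. By \eqref{eq:mmse}, Markov's inequality and (ii),
\[
 \Pr\{U=0\}\le\tfrac19+\tfrac18.
\]
Put $v=v(Z)=\lambda U/\theta$. This vector has length $t$ or $0$, and $\widetilde X=X+\theta\xi v$. Let
\[
 E_z:=\{x\in K:x+v(z)\notin K\text{ or }x-v(z)\notin K\}.
\]
By (i), $\Pr\{X\notin E_Z\}\le\frac19+\frac18+\frac14<\frac12$. So the event
\[
 \widetilde X-\theta\xi\,v(Z)\in E_Z
\]
has probability at least $1/2$.

Now replace $\xi$ in this event by an independent copy, keeping $(\widetilde X,Z)$. If $v(z)=0$, then $E_z$ is empty. Otherwise, for every $x$ the set $\{s\in\R:x-sv(z)\in K\}$ is an interval, and each $s$ with $x-sv(z)\in E_z$ lies in this interval within distance $1$ of an endpoint. The modified event therefore has probability at most $2/\theta$. By Fano's inequality,
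\[
 I(\xi;\widetilde X\mid Z)=I(\xi;\widetilde X,Z)\ge\frac12\log\frac\theta2-\log2.
\]
Since $2\sqrt2\,e^{7/2}<100$, the theorem follows from \eqref{eq:gain}.\qed

\subsection{The geometry of a Gaussian polytope}

From now on $d$ is sufficiently large and $\log^2d\le\ell\le\sqrt d$.

\paragraph{Normalization.}
Let $\varphi$ be the standard normal density and let $\Psi(y)=2\int_y^\infty\varphi$. Choose $\kappa\ge2$ with $m\kappa^2\Psi(\kappa)=d$, and set
\[
 A:=m\Psi(\kappa)=\frac d{\kappa^2}.
\]
The Gaussian tail estimate gives $\kappa^2=(2+o(1))\ell$. Hence
\begin{equation}\label{eq:A}
 \ell\le\kappa^2\le3\ell,\qquad\frac{\sqrt d}3\le A\le\frac d{\log^2d}.
\end{equation}
Put $a_i=g_i/\sqrt d$. We work with the dilate
\[
 K:=\kappa\sqrt d\,K_m=\{x:|\ip{a_i}x|\le\kappa\text{ for all }i\le m\}.
\]
Let $\mu$ be $m$ times the law of $a_1$. The probability that no $a_i$ falls in a set $H$ is $(1-\mu(H)/m)^m\le e^{-\mu(H)}$. Define
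\[
 H(x,u):=\{a:|\ip ax|+|\ip au|>\kappa\},\qquad
 \Lambda(x):=\mu(H(x,0))=m\Psi\bigl(\kappa\sqrt d/\|x\|\bigr).
\]
Then $x\pm u\in K$ exactly when no $a_i$ lies in $H(x,u)$.

The function $e^{y^2/2}\Psi(y)$ is decreasing, and $ye^{y^2/2}\Psi(y)$ is increasing. Therefore, if $\|x\|^2=d+sA>0$, then
\begin{equation}\label{eq:Lambda}
 \Lambda(x)=\vartheta A\exp\Bigl(\frac{sd}{2\|x\|^2}\Bigr)
 \quad\text{for some $\vartheta$ between $1$ and $\|x\|/\sqrt d$.}
\end{equation}
Let $f_x$ be the density of $|\ip{a_1}x|$, which decreases on $[0,\infty)$. The bounds $\varphi(y)/y\le\Psi(y)\le2\varphi(y)/y$ for $y\ge1$ give
\begin{equation}\label{eq:density}
 \frac{\kappa d}{\|x\|^2}\,\Lambda(x)\le mf_x(\kappa)\le\frac{2\kappa d}{\|x\|^2}\,\Lambda(x)
 \qquad(0<\|x\|\le2\sqrt d).
\end{equation}

We shall see that almost all of $K$ lies in the shell
\[
 S:=\bigl\{x:\bigl|\|x\|^2-d\bigr|\le32A\bigr\}\subset B\bigl(\tfrac32\sqrt d\bigr).
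\]
On $S$, formulas \eqref{eq:Lambda} and \eqref{eq:density} show that $\Lambda(x)\asymp A$ and $mf_x(\kappa)\asymp A\kappa$, with absolute constants. Finally, set
\[
 W:=\int_Se^{-\Lambda(x)}\,dx,\qquad
 \rho^2:=50A\log d,\qquad
 \sigma^2:=\frac{100\rho^2}d,\qquad
 \kappa':=(1+d^{-2})\kappa.
\]
By \eqref{eq:A}, both $\rho^2/d$ and $\sigma$ tend to zero. Let $H'(x,u)\subset H(x,u)$ be the set obtained by replacing $\kappa$ with $\kappa'$ in the definition of $H(x,u)$.

\begin{lemma}\label{lem:local}
Let $x,x'\in S$ and $\|u\|\le1$.
\begin{enumerate}
\item[(a)] $\mu(H'(x,u))\ge\Lambda(x)-1+c\sqrt A\,\|u\|$.
\item[(b)] If $\|x-x'\|\ge\rho$ and $\|x+x'\|\ge\rho$, then $\mu\bigl(H(x,u)\cap H(x',u)\bigr)\le d^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) First,
\[
 \mu(H'(x,0))\ge\Lambda(x)-mf_x(\kappa)\,\kappa d^{-2}\ge\Lambda(x)-1.
\]
Put $w=\|u\|/(3\sqrt d)$, and write $u=u_1+u_2$ with $u_1$ parallel and $u_2$ orthogonal to $x$. Condition on a value of $\ip{a_1}x$ whose modulus lies in $(\kappa'-w,\kappa']$. Then $\ip{a_1}u$ is Gaussian with variance $\|u_2\|^2/d$, and its mean has modulus at least $\|u_1\|/\sqrt d$. One of $\|u_1\|$ and $\|u_2\|$ is at least $\|u\|/\sqrt2$. In either case $|\ip{a_1}u|\ge w$ with conditional probability at least $1/2$, and then $a_1\in H'(x,u)\setminus H'(x,0)$.

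Since $f_x(\kappa')\ge f_x(\kappa)/2$, it follows that
\[
 \mu\bigl(H'(x,u)\setminus H'(x,0)\bigr)\ge\tfrac12\,w\,mf_x(\kappa')\ge c\,wA\kappa=\tfrac c3\sqrt A\,\|u\|.
\]

(b) If $a\in H(x,u)$, then $\ip a{\pm x\pm u}>\kappa$ for some choice of signs, and likewise for $x'$. Averaging the two inequalities shows that the intersection is covered by $16$ halfspaces $\{a:\ip aq>\kappa\}$, where $q=\frac12(\pm x\pm x')+u'$ and $\|u'\|\le1$. The parallelogram law and \eqref{eq:A} give
\[
 \|q\|^2\le d+32A-\rho^2/4+4\sqrt d+1\le d-10A\log d.
\]
By \eqref{eq:Lambda}, each halfspace has $\mu$-measure at most $Ae^{-5\log d}\le d^{-4}$.
\end{proof}

\begin{lemma}\label{lem:volume}
We have $W\ge e^{-A}V/2$. With probability $1-o(1)$, all the $a_i$ have norm at most $2$, and
\[
 B(1)\subset K\subset\operatorname{int}B(2\sqrt d),\qquad
 |K|\ge W/2,\qquad|K\setminus S|\le e^{-A}|K|.
\]
\end{lemma}

\begin{proof}
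We use $|B(\sqrt{d+sA})|\le e^{sA/2}V$. On $B(\sqrt d)$ we have $\Lambda\le A$, so
\[
 W\ge e^{-A}V(1-e^{-16A})\ge e^{-A}V/2.
\]

\emph{Inclusions.}
With probability at least $1-me^{-cd}$, all the $a_i$ have norm at most $2$, and then $B(1)\subset K$. Take a $\frac13$-net of the sphere of radius $2\sqrt d$ with at most $(13\sqrt d)^d$ points. If $K$ meets this sphere and contains $B(1)$, then $\frac34x\in K$ for some net point $x$. By \eqref{eq:Lambda}, $\Lambda(\frac34x)\ge Ae^{\kappa^2/4}\ge d^2$. A union bound shows that this event has probability $o(1)$.

\emph{Volume in the shell.}
On $S$ we have $\Lambda^2/m=o(1)$, so
\[
 \E|K\cap S|=\int_S(1-\Lambda/m)^m=(1-o(1))W.
\]
For the second moment, apply Lemma~\ref{lem:local}(b) with $u=0$ to the pairs that satisfy its hypothesis. For the other pairs, bound $\Pr\{x,x'\in K\}$ by $e^{-\Lambda(x)}$. This gives
\[
 \E|K\cap S|^2\le e^{d^{-3}}W^2+2|B(\rho)|\,W=(1+o(1))W^2,
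\]
because $|B(\rho)|\le2^{-d}V=o(W)$. By Chebyshev's inequality, $|K\cap S|\ge W/2$ with probability $1-o(1)$.

\emph{Volume outside the shell.}
If $d+jA\le\|x\|^2\le4d$ with $j\ge32$, then \eqref{eq:Lambda} gives $\Lambda(x)\ge Ae^{j/8}\ge A(3j+1)/2$. Therefore
\[
 \E\bigl|(K\cap B(2\sqrt d))\setminus S\bigr|
 \le e^{-16A}V+V\sum_{j\ge32}e^{(j+1)A/2-(3j+1)A/2}
 \le4e^{-15A}W.
\]
Markov's inequality finishes the proof.
\end{proof}

The next lemma supplies condition (i). Write $\varphi_\sigma$ for the density of $\sigma G$.

\begin{lemma}\label{lem:chords}
With probability $1-o(1)$ the following holds. For every integer $1\le k\le\sqrt A$ and every Borel map $u:\R^d\to\R^d$ with $\|u(z)\|=k/\sqrt A$ for all $z$,
\begin{equation}\label{eq:chords}
 \int_{\R^d}\int_S\mathbf 1\{x\pm u(z)\in K\}\,\varphi_\sigma(z-x)\,dx\,dz\le Ce^{-ck}|K|.
\end{equation}
\end{lemma}

\begin{proof}
Fix $k$ and put $r=d^2$. Let $\mathcal N$ be a $d^{-2}$-net of the sphere of radius $k/\sqrt A$, with at most $(1+2d^2)^d\le2^r$ points. For $v\in\mathcal N$ define
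\[
 F(z,v):=\int_S\mathbf 1\{\text{no }a_i\text{ lies in }H'(x,v)\}\,\varphi_\sigma(z-x)\,dx.
\]
Suppose that $B(1)\subset K$. If $x\pm u\in K$ and $\|u-v\|\le d^{-2}$, then $x\pm v\in(1+d^{-2})K$, so no $a_i$ lies in $H'(x,v)$. The inner integral in \eqref{eq:chords} is then at most $\max_{v\in\mathcal N}F(z,v)$.

\emph{A high moment.}
Fix $z$ and $v$, and write $H_j=H'(x_j,v)$. We have
\[
 \E F(z,v)^r\le\int_{S^r}\prod_{j=1}^r
 \exp\Bigl(-\mu\Bigl(H_j\setminus\bigcup_{i<j}H_i\Bigr)\Bigr)\varphi_\sigma(z-x_j)\,dx_1\cdots dx_r.
\]
The $j$th factor depends only on $x_1,\dots,x_j$, and we integrate in the order $x_r,\dots,x_1$. If $x_j$ is at distance at least $\rho$ from all the points $\pm x_i$ with $i<j$, then Lemma~\ref{lem:local} gives
\[
 \mu\Bigl(H_j\setminus\bigcup_{i<j}H_i\Bigr)\ge\Lambda(x_j)-1+ck-rd^{-3}\ge\Lambda(x_j)+ck-2.
\]
The remaining points $x_j$ lie in fewer than $2r$ balls of radius $\rho$. On these balls we bound the exponential by $1$. By \eqref{eq:ball}, each of them has Gaussian measure at most
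\[
 |B(\rho)|\,(2\pi\sigma^2)^{-d/2}\le\Bigl(\frac{e\rho^2}{\sigma^2d}\Bigr)^{d/2}=\Bigl(\frac e{100}\Bigr)^{d/2}\le6^{-d}.
\]
Each integration therefore contributes at most
\[
 b(z):=e^{2-ck}\int_Se^{-\Lambda(x)}\varphi_\sigma(z-x)\,dx+2d^2\,6^{-d}.
\]
Thus $\E F(z,v)^r\le b(z)^r$. Summing over the net shows that $\max_{v\in\mathcal N}F(z,v)$ has $L^r$ norm at most $2b(z)$.

\emph{Integration in $z$.}
Put $\Gamma=\int_{B(2\sqrt d)}\max_{v\in\mathcal N}F(z,v)\,dz$. By Minkowski's integral inequality,
\[
 (\E\Gamma^r)^{1/r}\le2e^{2-ck}W+4d^2\,3^{-d}V\le\bigl(2e^{2-ck}+e^{-d}\bigr)W.
\]
The last step uses $V\le2e^AW$ and $A=o(d)$. The probability that $\Gamma$ exceeds twice this bound is at most $2^{-r}$, which permits a union bound over $k$. On the event of Lemma~\ref{lem:volume} we also have $W\le2|K|$.

Finally, $x\pm u(z)\in K$ implies $x\in K$, and $S\subset B(\frac32\sqrt d)$. The points $z\notin B(2\sqrt d)$ therefore contribute at most
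\[
 |K|\Pr\{\sigma\|G\|>\sqrt d/2\}\le e^{-d}|K|
\]
to \eqref{eq:chords}, since $\sigma\to0$. As $k\le d$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gaussian}}

\paragraph{The lower bound.}
Fix a realization of $K$ for which Lemmas~\ref{lem:volume} and~\ref{lem:chords} hold. Let $\delta$ be as in part (b), so that in particular $\delta\ge1/d$. Let $P$ have $N$ vertices and satisfy $\omega(P,K)\ge\delta$. Put $Q=P\cap K\cap S$. By Lemma~\ref{lem:volume},
\begin{equation}\label{eq:Q}
 |Q|\ge\frac\delta2\max\{|P|,|K|\}\ge\frac\delta8\,e^{-A}V.
\end{equation}
Let $X$ be uniform on $Q$ and let $Z=X+\sigma G$. We apply Theorem~\ref{thm:criterion} with
\[
 D=\sigma^2d=5000A\log d,\qquad
 \theta=\Bigl(\frac{300}\delta\Bigr)^2,\qquad
 t=\frac k{\sqrt A},\qquad
 k=\Bigl\lceil C_0\log\frac2\delta\Bigr\rceil,
\]
where $C_0$ is a large absolute constant. Note that $\theta k\le C\delta^{-3}$.

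Since $\|X\|^2\le d+32A$, the inequalities \eqref{eq:maxent}, \eqref{eq:ball} and \eqref{eq:Q} give
\[
 h(Z)-h(X)\le\frac{\sigma^2d}2+16A+\log d+A+\log\frac8\delta\le D.
\]
Next, by \eqref{eq:A} and the hypothesis on $\delta$, with its constant $c$ chosen small enough,
\[
 \sigma\sqrt A=A\sqrt{\frac{5000\log d}d}\ge\frac{\sqrt{d\log d}}\ell\ge\theta k.
\]
Thus $\theta t\le\sigma$. In particular $k\le\sqrt A$, so Lemma~\ref{lem:chords} applies. For every map $u$ as in condition (i), it gives
\[
 \Pr\{X\pm u(Z)\in K\}\le\frac{Ce^{-ck}|K|}{|Q|}\le\frac{2Ce^{-ck}}\delta\le\frac14
\]
once $C_0$ is large enough.

Put $R=\theta tD=5000\,\theta k\sqrt A\log d$, and note that $3\sigma\sqrt d\le R$. Suppose that $N\le(\sqrt d/(4R))^d$. Then
\[
 \Pr\{\dist(X,\vertx P)\le2R\}\le\frac{N\,|B(2R)|}{|Q|}\le2^{-d}\,\frac{8e^A}\delta\le\frac18,
\]
so condition (ii) holds as well. Theorem~\ref{thm:criterion} now gives $|P|\ge3|Q|/\delta$, which contradicts \eqref{eq:Q}. Therefore
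\[
 N>\Bigl(\frac d{16R^2}\Bigr)^{d/2}\ge\Bigl(\frac{c\,\delta^6\ell}{\log^2d}\Bigr)^{d/2},
\]
where we used $d/A=\kappa^2\ge\ell$. This proves (b).

\paragraph{The number of vertices.}
Each vertex of $K$ solves $d$ independent equations of the form $\ip{a_i}x=\pm\kappa$. There are at most $(2m)^d/d!$ choices of indices and signs. By symmetry, consider the solution $x^*$ of $Lx=(\kappa,\dots,\kappa)$, where $L$ is the matrix with rows $a_1,\dots,a_d$. Given $L$, the other constraints hold at $x^*$ with probability at most $e^{-\Lambda(x^*)/2}$.

Let $\psi$ equal $e^{-\Lambda/2}$ in the interior of $B(2\sqrt d)$ and zero elsewhere. This function is lower semicontinuous. The set $\{x:Lx\in[\kappa,\kappa+\eta]^d\}$ has volume $\eta^d/|\det L|$ and shrinks to $x^*$ as $\eta\downarrow0$. Hence
\[
 \psi(x^*)\le\liminf_{\eta\downarrow0}\frac{|\det L|}{\eta^d}\int\psi(x)\,\mathbf 1\{Lx\in[\kappa,\kappa+\eta]^d\}\,dx.
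\]
If all rows have norm at most $2$, then $|\det L|\le2^d$. Moreover, $\Pr\{\ip{a_1}x\in[\kappa,\kappa+\eta]\}\le\eta f_x(\kappa)/2$.

Let $n$ be the number of vertices of $K$ on the event of Lemma~\ref{lem:volume}, and let $n=0$ off this event. Fatou's lemma gives
\[
 \E n\le\frac{2^d}{d!}\int_{B(2\sqrt d)}e^{-\Lambda(x)/2}\bigl(mf_x(\kappa)\bigr)^d\,dx.
\]
For $\|x\|\le\sqrt d$, the value $f_x(\kappa)$ increases with $\|x\|$. So \eqref{eq:density} implies $mf_x(\kappa)\le2\kappa(\Lambda(x)+A)$ throughout $B(2\sqrt d)$. Using $y^de^{-y}\le d!$ with $y=(\Lambda(x)+A)/2$, we obtain
\[
 \E n\le(8\kappa)^de^{A/2}\,|B(2\sqrt d)|\le(C\ell)^{d/2}.
\]
Markov's inequality, with a larger constant $C$, proves (a).\qed

\subsection{Proof of Theorem~\ref{thm:worst}}

\paragraph{The hard body.}
Apply Theorem~\ref{thm:gaussian} with $m=\lfloor e^{\sqrt d}\rfloor$ and $\delta=C_1(\log d)^{-1/6}$. If $C_1$ is a large enough constant, then this $\delta$ is admissible for all large $d$, and the bound in (b) exceeds $(\sqrt d/\log^3d)^{d/2}$. A polytope with at most that many vertices therefore has $\omega(P,K_m)<\delta$. By \eqref{eq:overlap}, its error is at least $1-2\delta$.

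\paragraph{The upper bound.}
This part is classical. Take an $\eta$-net of the unit sphere with $\eta^2=2\varepsilon/d$. It has at most $(3/\eta)^d\le(5d/\varepsilon)^{d/2}$ points. Its convex hull contains $B(1-\eta^2/2)$, and so misses at most a fraction $\varepsilon$ of $B(1)$.

Macbeath's theorem \cite{Mac} states that, for each $N$, the largest fraction of a convex body filled by an inscribed polytope with at most $N$ vertices is at least the corresponding fraction for the ball. Hence $N^*_\varepsilon(d)\le(5d/\varepsilon)^{d/2}$.

\paragraph{Uniformity in the error.}
Apply Theorem~\ref{thm:gaussian} with $m=\lfloor\exp(d^{2/5})\rfloor$ and $\delta=d^{-1/30}$. Together with \eqref{eq:overlap}, it gives $N^*_\varepsilon(d)\ge d^{d/11}$ for all $\varepsilon\le1-2d^{-1/30}$ and all large $d$. This proves \eqref{eq:uniform} when $\varepsilon\ge1/d$.

For $\varepsilon<1/d$ we use \cite[Theorem~2]{GHK}, which states that for $d\ge3$ every polytope with at most $N$ vertices satisfies $\Delta_{B(1)}(P)\ge cd^{-1/2}N^{-2/(d-1)}$. In this range $1/(\varepsilon\sqrt d)\ge(d/\varepsilon)^{1/4}$, and \eqref{eq:uniform} follows.\qed

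\section{Additional applications}\label{sec:applications}

\paragraph{Smooth bodies.}
The first assertion of Theorem~\ref{thm:worst} holds, with another constant $C$, for every convex body $K'$ with $|K'\triangle K|\le|K|/d$. This follows from the triangle inequality. Such a body can be chosen with smooth boundary and positive curvature, so the lower bound also holds within that class.

\paragraph{Estimation by convex hulls.}
Suppose that an estimator of a convex body outputs an affine image of the convex hull of $n$ sample points, for example a dilated hull. The output has at most $n$ vertices. Theorem~\ref{thm:worst} shows that such an estimator needs $n\ge d^{(1/4-o(1))d}$ to achieve any fixed error below $1$. This holds even if the body is known, the points are chosen freely, and the affine map is optimal.

\section{Comparisons with prior work}\label{sec:prior}

\paragraph{Unrestricted approximation.}
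The closest result is the cube obstruction \cite[Theorem~3]{GHK}, which gives $\exp(\Omega_\varepsilon(d))$ vertices. The cube has $2^d$ vertices, so it cannot give more. The proof of that result contracts parts of $P\cap K$ towards outlying points of $P$, and finds disjoint images outside the cube. We use the same kind of contraction. The underlying fact, that an exterior point adds volume to a hull, is also the basis of Werner's illumination bodies \cite{Wer}. Lemma~\ref{lem:entropy} takes the place of disjointness, and it works at distances much smaller than the diameter of the body.

\paragraph{Approximation with containment.}
Lower bounds for inscribed polytopes \cite{GRS} and thresholds for hulls of random points \cite{DFM,BGP} concern vertices inside the body. The example of the ball shows that they need not survive when this constraint is removed. Lower bounds for approximation up to a fixed or growing dilation, such as the recent one of Huang and Rudelson \cite{HR}, are also of a different kind. For any fixed dilation factor greater than $1$, exponentially many vertices suffice for every centered body \cite{NNR}.

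\paragraph{The random body and the method.}
Gaussian polytopes and their polars have served as extremal examples since Gluskin's work \cite{Glu}. Nazarov \cite{Naz} used $\exp(\Theta(\sqrt d))$ random halfspaces to construct convex sets whose Gaussian perimeter has the largest possible order. Expected facet numbers of Gaussian and spherical polytopes are studied in \cite{BLR,BO}. Theorem~\ref{thm:gaussian}(a) is an estimate of that known type, and we proved it only to keep the sharpness statement self-contained. Conditioning on $X+\sigma G$ is the device behind Eldan's stochastic localization \cite{Eld}, in the form described by El Alaoui and Montanari \cite{EM}. The contributions of this paper are Theorem~\ref{thm:criterion} and the lower bounds derived from it.

\section{Remarks and open problems}\label{sec:open}

\begin{openproblem}
Does $\log N^*_\varepsilon(d)/(d\log d)$ converge for fixed $\varepsilon$, and is the limit $1/2$? By Corollary~\ref{cor:sharp}, the bodies used here cannot give more than $1/4$. Intersections of $\exp(d^{1-o(1)})$ Gaussian slabs are natural candidates, but our choice of parameters violates the condition $\theta t\le\sigma$ for them.
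\end{openproblem}

\begin{openproblem}
Theorem~\ref{thm:gaussian} gives superexponential lower bounds as soon as $\log m/\log^2d\to\infty$. Can a polytope with polynomially many facets require superexponentially many vertices? Conversely, can every polytope with $m$ facets be approximated to fixed error using $(C\log m)^{d/2}$ vertices?
\end{openproblem}

\begin{thebibliography}{99}\small
\bibitem{BO} G.~Bonnet and E.~O'Reilly, \emph{Facets of spherical random polytopes}, arXiv:1908.04033.
\bibitem{BLR} K.~J.~B\"or\"oczky, G.~Lugosi and M.~Reitzner, \emph{Facets of high-dimensional Gaussian polytopes}, arXiv:1808.01431.
\bibitem{BGP} S.~Brazitikos, A.~Giannopoulos and M.~Pafis, \emph{Threshold for the expected measure of random polytopes}, arXiv:2208.04177.
\bibitem{CT} T.~M.~Cover and J.~A.~Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.
\bibitem{DFM} M.~E.~Dyer, Z.~F\"uredi and C.~McDiarmid, \emph{Volumes spanned by random points in the hypercube}, Random Structures Algorithms 3 (1992), 91--106.
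\bibitem{EM} A.~El Alaoui and A.~Montanari, \emph{An information-theoretic view of stochastic localization}, IEEE Trans. Inform. Theory 68 (2022), 7423--7426.
\bibitem{Eld} R.~Eldan, \emph{Thin shell implies spectral gap up to polylog via a stochastic localization scheme}, Geom. Funct. Anal. 23 (2013), 532--569.
\bibitem{Glu} E.~D.~Gluskin, \emph{Diameter of the Minkowski compactum is approximately equal to $n$}, Funct. Anal. Appl. 15 (1981), 57--58.
\bibitem{GRS} Y.~Gordon, S.~Reisner and C.~Sch\"utt, \emph{Umbrellas and polytopal approximation of the Euclidean ball}, J. Approx. Theory 90 (1997), 9--22.
\bibitem{GHK} Y.~Gorodzha, S.~Hoehner and G.~Kur, \emph{Approximating the Euclidean ball by polytopes: surprising rates in high dimensions}, arXiv:2610.34651.
\bibitem{HR} H.~Huang and M.~Rudelson, \emph{Hardness of approximation of centered convex bodies by polytopes}, arXiv:2602.23034.
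\bibitem{Mac} A.~M.~Macbeath, \emph{An extremal property of the hypersphere}, Proc. Cambridge Philos. Soc. 47 (1951), 245--247.
\bibitem{NNR} M.~Nasz\'odi, F.~Nazarov and D.~Ryabogin, \emph{Fine approximation of convex bodies by polytopes}, Amer. J. Math. 142 (2020), 809--820.
\bibitem{Naz} F.~Nazarov, \emph{On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure}, Lecture Notes in Math. 1807, Springer, 2003, 169--187.
\bibitem{Wer} E.~Werner, \emph{Illumination bodies and affine surface area}, Studia Math. 110 (1994), 257--269.
\end{thebibliography}

\end{document}
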